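\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=3pt,topsep=3pt}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\title{Non-linear compact analytic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is linear if it has a faithful finite-dimensional representation over a field. A question going back to Lubotzky and Shalev asks whether compact analytic groups over a pro-$p$ domain $R$ are linear. This is known to hold when $R$ has characteristic zero, and we show that it fails for every infinite $R$ of characteristic $p$. We construct topologically finitely generated $R$-analytic pro-$p$ groups of dimension eight (eighteen if $p=2$) with no faithful representation, continuous or not, over any commutative ring. We also show that the least dimension of a non-linear compact $R$-analytic group is two.
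\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime. A \emph{pro-$p$ domain} is a complete noetherian local domain $R$ whose residue field is finite of characteristic $p$. We write $\m$ for its maximal ideal and always assume that $\m\neq 0$; the basic examples are $\Z_p$ and $\F_p[[t]]$. An \emph{$R$-standard group} of dimension $d$ and level $N\geq 1$ is the set of $d$-tuples of elements of $\m^N$, with multiplication given by a $d$-dimensional formal group law over $R$. Such a group is an $R$-analytic pro-$p$ group, and every $R$-analytic group has an open $R$-standard subgroup \cite[Theorem~13.20]{DDMS}. We call a group \emph{linear} if it embeds, as an abstract group, in $\GL_n(K)$ for some $n$ and some field $K$.

Compact $\Z_p$-analytic groups are linear, as a consequence of Ado's theorem (see \cite[Chapter~7]{DDMS}). The question of whether this remains true over other pro-$p$ domains goes back to Lubotzky and Shalev \cite{LS}. They singled out the \emph{$R$-perfect} groups, which are the standard groups of level one whose Lie algebra modulo $\m$ is perfect; these are topologically finitely generated. Camina and du Sautoy \cite{CdS} proved that $\Z_p[[t]]$-perfect groups are linear. For any $R$ of characteristic zero, Jaikin-Zapirain \cite{Jai} proved linearity of the topologically finitely generated standard groups, and Casals-Ruiz and Zozaya \cite{CZ} that of all compact $R$-analytic groups. We know of no earlier answer in characteristic $p$, even for $R=\F_p[[t]]$. We show that the answer there is negative, already for $R$-perfect groups.

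\begin{theorem}\label{thm:main}
Let $R$ be a pro-$p$ domain of characteristic $p$. Then there is a non-linear $R$-perfect group $G$, of dimension $8$ if $p\neq 2$ and of dimension $18$ if $p=2$. Moreover, $G$ has a finitely generated abstract subgroup $\Gamma$ such that every homomorphism $\Gamma\to\GL_n(A)$, for any $n$ and any commutative ring $A$, has infinite kernel.
\end{theorem}

No continuity is assumed, so the theorem applies equally to linearity over $R$, over a profinite commutative ring or over a field. Together with \cite{CZ}, it shows that all compact $R$-analytic groups are linear if and only if $R$ has characteristic zero.

If finite generation is not required, we can determine the least dimension in which linearity fails.

\begin{theorem}\label{thm:two}
Let $R$ be a pro-$p$ domain of characteristic $p$. Then there is a two-dimensional $R$-standard group $H$, nilpotent of class two, such that every homomorphism $H\to\GL_n(A)$, for any $n$ and any commutative noetherian ring $A$, has infinite kernel. Every compact $R$-analytic group of dimension at most one is linear.
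\end{theorem}

The construction adapts an idea of Testerman and Thomas \cite{TT}, who produce epimorphic subgroups of dimension at most five in simple algebraic groups of arbitrary rank. They embed a small group diagonally in a product, using different powers of the Frobenius map on the factors. No proper subtorus contains infinitely many of the resulting twisted diagonals \cite[Lemma~3.1]{TT}, so for a large twist a single parameter can do the work of many. We apply this principle to the twisted diagonals $(t,t^q)$ in the plane. For large $q$, an additive polynomial in the single product $xy^q$ can encode a bilinear form of arbitrarily large rank. Summing over infinitely many $q$ places forms of unbounded rank in the commutator map of a group of bounded dimension, and we show that this cannot happen in a linear group. As in Birkhoff's non-linear real Lie group \cite{Bir}, the obstruction lies in the centre of a group of Heisenberg type.

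We mention two consequences. First, over every local field of positive characteristic there is a Lie group with no linear open subgroup, so the local form of Ado's theorem for groups fails over these fields. Second, a finitely generated group is linear in characteristic zero precisely when it embeds in a compact $\Z_p$-analytic group for some $p$; this underlies Lubotzky's linearity criterion \cite{Lub}. The group $\Gamma$ shows that an embedding in a compact $\F_p[[t]]$-analytic group does not suffice for linearity in any characteristic.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}\label{sec:notation}

From now on $R$ is a pro-$p$ domain of characteristic $p$, and we fix $0\neq t\in\m$. The natural map $\F_p[[t]]\to R$ is injective, since its kernel is a prime ideal not containing $t$. We regard it as an inclusion and put $I=t\F_p[t]\subseteq\m$.

A power series $P\in\F_p[[t,w]]$ is \emph{additive} if $P(w+w')=P(w)+P(w')$, or equivalently if $P=\sum_{k\geq 0}c_kw^{p^k}$ with $c_k\in\F_p[[t]]$. Such a series defines an $\F_p$-linear map $\m\to\m$. Infinite sums of power series are taken in the topology defined by the maximal ideal; they may be evaluated term by term at elements of $\m$.

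We write $[g,h]=g^{-1}h^{-1}gh$. If $X$ is an abelian group and $\beta:X\times X\to\m$ is additive in each variable, then $N(X,\beta)$ denotes the set $\m\times X$ with the group law
\[ (z,x)(z',x')=(z+z'+\beta(x,x'),\,x+x'). \]
The elements $\zeta(z)=(z,0)$ are central, and
\begin{equation}\label{eq:comm}
[(z,x),(z',x')]=\zeta\big(\beta(x,x')-\beta(x',x)\big).
\end{equation}

The group laws below are given by power series over $\F_p[[t]]$ which do not depend on $R$, and have the origin as identity. They define groups for every $R$, in particular for power series rings over $\F_p[[t]]$. Hence the group axioms hold as identities of power series, and we do have formal group laws.

Let $G$ be a standard group of level one and dimension $d$. Its formal group law has the form $X+Y+B(X,Y)$ plus terms of degree at least three, with $B$ bilinear. The bracket $B(X,Y)-B(Y,X)$ makes $(R/\m)^d$ into a Lie algebra $L_0(G)$, and $G$ is $R$-perfect if $[L_0(G),L_0(G)]=L_0(G)$.

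We recall from \cite{LS} why $G$ is then topologically finitely generated. Let $G_N$ be the open normal subgroup of elements with all coordinates in $\m^N$. Then $G_N/G_{N+1}\cong L_0(G)\otimes_{R/\m}\m^N/\m^{N+1}$, and the commutator induces the Lie bracket on these quotients. So $G_{N+1}=[G_N,G]G_{N+2}$ for all $N$. Thus the closure of $[G,G]$ is $G_2$, and the Frattini subgroup of the pro-$p$ group $G$ is open.

Finally, by inducing representations, a group with a linear subgroup of finite index is linear.

\subsection{General Strategy and Proof of Theorem \ref{thm:two}}

Let $\Gamma$ be a group, let $c\in\Gamma$ and let $r,s\geq 1$. An \emph{$(r,s)$-array with value $c$} is a family of elements $g_{ik},h_{jk}\in\Gamma$, for $1\leq i,j\leq r$ and $1\leq k\leq s$, such that
\[ [g_{i1},h_{j1}]\,[g_{i2},h_{j2}]\cdots[g_{is},h_{js}]=
\begin{cases} c & \text{if } i=j,\\ 1 & \text{if } i\neq j.\end{cases} \]
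Non-linearity will be detected by the following rank argument. For $s=1$ it is close to a criterion of Ab\'ert \cite{Abe}; we shall need $s$ to be unbounded.

\begin{prop}\label{prop:rank}
Suppose that for each $a\geq 1$ the group $\Gamma$ contains an $(r_a,s_a)$-array with value $c_a$, and that $r_a^{1/s_a}\to\infty$. Let $A$ be a commutative noetherian ring and let $\rho:\Gamma\to\GL_n(A)$ be a homomorphism. Then $\rho(c_a)=1$ for all sufficiently large $a$.
\end{prop}

\begin{proof}
We may assume $A\neq 0$. If $0=\mathfrak q_1\cap\dots\cap\mathfrak q_e$ is a primary decomposition and $\mathfrak p_i$ is the radical of $\mathfrak q_i$, then $A$ embeds in the artinian ring $\prod_i(A/\mathfrak q_i)_{\mathfrak p_i}$. So we may also assume that $A$ has finite length $\lambda$ as a module over itself.

Consider an $(r,s)$-array with value $c$, and suppose that $\rho(c)-1$ has a nonzero entry $\gamma$ in position $(\mu,\nu)$. The matrix
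\[ W_{ij}=\rho\big([g_{i1},h_{j1}]\cdots[g_{is},h_{js}]\big) \]
is a product of $4s$ matrices, each of which depends only on $i$ or only on $j$. Expand its $(\mu,\nu)$-entry as a sum over the $n^{4s-1}$ choices of intermediate indices. As $A$ is commutative, each summand is a function of $i$ multiplied by a function of $j$. The $(\mu,\nu)$-entry of $W_{ij}-1$ is therefore a sum of $m=n^{4s-1}+1$ such products. On the other hand, this entry equals $\gamma\delta_{ij}$.

It follows that the scalar map $\gamma:A^r\to A^r$ factors through $A^m$. Its image $(\gamma A)^r$ has length at least $r$ and is a subquotient of $A^m$. Hence
\[ r\leq\lambda m\leq(2\lambda n^4)^s. \]
By hypothesis this inequality fails for $(r,s)=(r_a,s_a)$ when $a$ is large.
\end{proof}

Arrays will be supplied by twisted diagonals. The next lemma plays the role that \cite[Lemma~3.1]{TT} plays for epimorphic subgroups. Its proof combines Kronecker's substitution with the additive polynomials of Ore \cite{Ore}.

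\begin{lem}\label{lem:twist}
Let $E\subseteq\F_p[u,v]$ be a finite-dimensional space of polynomials with zero constant term, and let $\ell:E\to\F_p$ be a nonzero linear map. Let $q$ be a power of $p$ greater than the degree in $u$ of every element of $E$, and put $e=p^{\dim E-1}$. Then there exist an additive polynomial $P\in\F_p[t][w]$, of degree $e$ in $w$ and lying in the ideal $(t,w)^e$, and a nonzero element $z\in t^e\F_p[t]$, such that
\[ P\big(F(t,t^q)\big)=\ell(F)\,z\quad\text{for all } F\in E. \]
\end{lem}

\begin{proof}
The integers $i+jq$ with $0\leq i<q$ and $j\geq 0$ are distinct. So $F\mapsto F(t,t^q)$ is an injective linear map from $E$ to $I$. Let $W$ be the image of $\ker\ell$, a subgroup of $I$ of order $e$, and set
\[ P(w)=\prod_{x\in W}(w-x)\in(t,w)^e. \]
Since $e$ is a power of $p$, the polynomial $P(w+w')-P(w)-P(w')$ has degree less than $e$ in each of $w$ and $w'$. It vanishes on $W\times W$, so it is zero and $P$ is additive.

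Choose $F_0\in E$ with $\ell(F_0)=1$ and let $z=P(F_0(t,t^q))$. This is a product of $e$ nonzero elements of $I$. The required formula holds on $\ker\ell$ and at $F_0$, and both sides are $\F_p$-linear in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We choose recursively finite-dimensional spaces $E_0\subset E_1\subset\cdots$ of polynomials in $\F_p[u,v]$ with zero constant term, and powers $q_0,q_1,\ldots$ of $p$, so that $q_a$ exceeds the total degree of every element of $E_a$. Start with $E_0=0$ and $q_0=1$. For $a\geq 1$ let
\[ D_a(u,v)=\prod_{1\leq b<a}(v-u^{q_b})(u-v^{q_b}). \]
This polynomial is nonzero, is symmetric in $u$ and $v$, and vanishes on the twisted diagonals $(t,t^{q_b})$ for $1\leq b<a$. Let $s_a$ be the number of monomials occurring in $D_a$ and put $r_a=a^{s_a}$. Writing $e=q_{a-1}$ and $r=r_a$, define
\[ F^{(a)}_{ij}=D_a\cdot\big(u^{e+i}v^{e+r+j}-u^{e+r+j}v^{e+i}\big)\qquad(1\leq i,j\leq r). \]
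The $2r^2$ monomials in the brackets are distinct. Hence every nontrivial linear combination of the $F^{(a)}_{ij}$ is nonzero of total degree greater than $e$, and the $F^{(a)}_{ij}$ are linearly independent modulo $E_{a-1}$. Let $E_a$ be spanned by $E_{a-1}$ and these polynomials, and define $\ell_a:E_a\to\F_p$ by
\[ \ell_a(E_{a-1})=0,\qquad \ell_a\big(F^{(a)}_{ij}\big)=\delta_{ij}. \]
Choose $q_a$ as required, and let $P_a$ and $z_a$ be given by Lemma~\ref{lem:twist} for $E_a$, $\ell_a$ and $q_a$.

For all $a,b\geq 1$ we then have
\begin{equation}\label{eq:orth}
P_b\big(F^{(a)}_{ij}(t,t^{q_b})\big)=\delta_{ab}\,\delta_{ij}\,z_a.
\end{equation}
For $b<a$ this holds because $D_a(t,t^{q_b})=0$, and for $b\geq a$ it follows from the definition of $\ell_b$.

As $\dim E_b\to\infty$, Lemma~\ref{lem:twist} shows that
\[ \beta(x,y)=\sum_{b\geq 1}P_b(xy^{q_b}) \]
converges in $\F_p[[t,x,y]]$. It also shows that the nonzero elements $z_b$ tend to $0$, so that infinitely many of them are distinct. The series $\beta$ is additive in each of $x$ and $y$. Thus $H=N(\m,\beta)$ is a two-dimensional $R$-standard group, nilpotent of class at most two.

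Fix $a$, with $e$ and $r$ as above, and write $D_a=\sum_{k=1}^{s_a}c_ku^{\mu_k}v^{\nu_k}$ with $c_k\in\F_p$. Set
\[ x_{ik}=c_kt^{\mu_k+e+i},\qquad y_{jk}=t^{\nu_k+e+r+j}. \]
If $q$ is any power of $p$, then $c_k^q=c_k$ and $D_a(t^q,t)=D_a(t,t^q)$, so
\[ \sum_{k=1}^{s_a}\big(x_{ik}y_{jk}^q-x_{ik}^qy_{jk}\big)=F^{(a)}_{ij}(t,t^q). \]
Using \eqref{eq:comm} and \eqref{eq:orth}, we obtain
\[ \prod_{k=1}^{s_a}\big[(0,x_{ik}),(0,y_{jk})\big]
=\zeta\Big(\sum_{b\geq 1}P_b\big(F^{(a)}_{ij}(t,t^{q_b})\big)\Big)=\zeta(\delta_{ij}z_a). \]
So $H$ contains an $(r_a,s_a)$-array with value $\zeta(z_a)\neq 1$; in particular it is not abelian. Since $r_a^{1/s_a}=a$, Proposition~\ref{prop:rank} gives the first assertion.

We turn to the second assertion. A compact analytic group of dimension zero is finite. One of dimension one has a standard subgroup $S=\m^N$ of finite index, and $S$ is abelian because one-dimensional formal group laws over a field are commutative \cite{Laz}. Let $f\in R[[X]]$ be the series giving the $p$th power map of $S$.

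If $f=0$, then $S$ is an $\F_p$-vector space. It embeds in the additive group of a sufficiently large field $K$ of characteristic $p$, and hence in $\GL_2(K)$.

Otherwise $f=X^e(c+Xg(X))$ with $0\neq c\in R$ and $g\in R[[X]]$. After increasing $N$, which replaces $S$ by a subgroup of finite index, we have $c\notin\m^N$. Then $f(x)\neq 0$ for all nonzero $x\in S$, so the abelian pro-$p$ group $S$ is torsion-free. Its abstract group algebra over $\F_p$ is therefore a domain, and $S$ embeds in the multiplicative group of the field of fractions. In either case the original group has a linear subgroup of finite index, and so is linear.
\end{proof}

\begin{rem}
The noetherian hypothesis cannot be dropped for $H$. Let $X$, $Y$ and $Z$ be copies of $\m$. Make $A=\F_p\oplus X\oplus Y\oplus Z$ into a commutative $\F_p$-algebra by multiplying $X$ and $Y$ into $Z$ via $\beta$, all other products among $X$, $Y$ and $Z$ being zero. Then $H$ embeds in the group of upper unitriangular matrices in $\GL_3(A)$.
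\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:perfect}

To obtain an $R$-perfect group we let a congruence subgroup of $\SL_l(R)$ act on a group $N(X,\beta)$. This requires $\beta$ to be invariant, so we build it from two invariant bilinear forms and one additive series. The twists now enter through the points at which that series is evaluated.

\begin{lem}\label{lem:series}
Let $q_0=p$ and $q_a=p^{q_{a-1}^3}$ for $a\geq 1$, and put $r_a=q_a-1$ and $s_a=q_{a-1}^2$. There exist an additive series $P\in(t,w)^2\subseteq\F_p[[t,w]]$ and nonzero elements $z_a\in I$ tending to $0$ with the following property. For each $a\geq 1$ there are $c_0,\ldots,c_{s_a-2}\in\F_p[t]$ such that the elements $x_i=t^i$ and $y_j=t^{jq_a}$ satisfy
\begin{equation}\label{eq:series}
P(x_iy_j)-\sum_{k=0}^{s_a-2}\big(c_kx_i^{p^k}\big)\,y_j^{p^k}=\delta_{ij}z_a\qquad(1\leq i,j\leq r_a).
\end{equation}
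Furthermore, $r_a^{1/s_a}\to\infty$.
\end{lem}

\begin{proof}
For $a\geq 0$, apply Lemma~\ref{lem:twist} with $q=q_a$ to the space spanned by the monomials $u^iv^j\neq 1$ with $0\leq i,j<q_a$, and to the linear map $u^iv^j\mapsto\delta_{ij}$. Put $e_a=p^{q_a^2-2}\geq 4$. We obtain an additive polynomial $P_a\in(t,w)^{e_a}$ of degree $e_a$ in $w$, and a nonzero $z_a\in t^{e_a}\F_p[t]$, with
\[ P_a(t^{i+jq_a})=\delta_{ij}z_a\qquad\big(0\leq i,j<q_a,\ (i,j)\neq(0,0)\big). \]
In particular, $P_a(t^i)=0$ for $1\leq i<q_a$. The sum $P=\sum_{a\geq 0}P_a$ converges to an additive series in $(t,w)^2$, and $z_a\to 0$.

Fix $a\geq 1$. The additive polynomial $P_0+\dots+P_{a-1}$ has degree $p^{s_a-2}$, so we may write it as $\sum_{k=0}^{s_a-2}c_kw^{p^k}$ with $c_k\in\F_p[t]$. The left side of \eqref{eq:series} is then
\[ \sum_{b\geq a}P_b(t^{i+jq_a}). \]
The term with $b=a$ is $\delta_{ij}z_a$. The terms with $b>a$ vanish, since $1\leq i+jq_a<q_a^2\leq q_b$. This proves \eqref{eq:series}. Lastly, $r_a^{1/s_a}\geq p^{q_{a-1}-1}$, which tends to infinity.
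\end{proof}

Let $V=\F_p^l$ be the natural module for the algebraic group $\SL_l$, where $l\geq 2$. We denote its standard basis by $e_1,\ldots,e_l$, the dual basis of $V^*$ by $e_1^*,\ldots,e_l^*$, and the matrix units by $E_{ij}$.

\begin{prop}\label{prop:tool}
Let $M$ be a direct sum of finitely many copies of $V$ and $V^*$, let $\beta_1,\beta_2$ be bilinear forms on $M$ invariant under the algebraic group $\SL_l$, and let $f_0,f_1,f_2\in M$. Assume the following.
\begin{enumerate}
\item The Lie algebra $\mathfrak{sl}_l(\F_p)$ is perfect.
\item Each of $f_0,f_1,f_2$ is a vector $e_1$, $e_2$, $e_1^*$ or $e_2^*$ in one of the summands of $M$.
\item We have $\beta_1(f_0,f_1)-\beta_1(f_1,f_0)=1$ and $\beta_2(f_0,f_1)=\beta_2(f_1,f_0)=0$.
\item We have $\beta_2(f_0,f_2)=1$ and $\beta_2(f_2,f_0)=\beta_1(f_0,f_2)=\beta_1(f_2,f_0)=0$.
\end{enumerate}
Then there is an $R$-perfect group $G$ of dimension $l^2+\dim M$ with a finitely generated subgroup $\Gamma$ such that every homomorphism $\Gamma\to\GL_n(A)$, with $A$ a commutative ring, has infinite kernel.
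\end{prop}

\begin{proof}
Let $P$ be as in Lemma~\ref{lem:series}. Extend $\beta_1$ and $\beta_2$ to $R$-bilinear forms on $M\otimes_{\F_p}R$, let $X=M\otimes_{\F_p}\m$, and define
\[ \beta(x,x')=\beta_1(x,x')+P\big(\beta_2(x,x')\big)\qquad(x,x'\in X). \]
This map is additive in each variable and is invariant under $S=\ker(\SL_l(R)\to\SL_l(R/\m))$. We may therefore form $G=N(X,\beta)\rtimes S$, in which
\[ (z,x,g)(z',x',g')=\big(z+z'+\beta(x,gx'),\ x+gx',\ gg'\big). \]
As coordinates on $S$ we use the entries of $g-1$ other than the last diagonal entry. The equation $\det g=1$ expresses that entry as a power series in the others, with coefficients in $\F_p$ and zero constant term. Hence $G$ is an $R$-standard group of level one and dimension $1+\dim M+(l^2-1)$.

We check that $G$ is $R$-perfect. The coefficient of $w$ in $P$ lies in $t\F_p[[t]]$, so $P\circ\beta_2$ does not contribute to the quadratic part of the group law modulo $\m$. Thus $L_0(G)$ is obtained by extension of scalars from $\F_p\oplus M\oplus\mathfrak{sl}_l(\F_p)$, with bracket
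\[ [(z,x,T),(z',x',T')]=\big(\beta_1(x,x')-\beta_1(x',x),\ Tx'-T'x,\ [T,T']\big). \]
The derived algebra contains the third summand by (i). It contains the second because the images of the $E_{ij}$ with $i\neq j$ span each of $V$ and $V^*$, and it contains the first by (iii). So $L_0(G)$ is perfect.

Let $g_1=1+tE_{12}$ and $g_2=1+tE_{21}$, which lie in $S$. Define $\Gamma$ to be the abstract subgroup generated by $g_1$, $g_2$ and the six elements $(0,tf_k,1)$ and $(0,t^2f_k,1)$, for $k=0,1,2$. The set
\[ \Lambda=\{x\in X\mid(z,x,1)\in\Gamma\text{ for some }z\in\m\} \]
is an additive subgroup of $X$ stable under $g_1$ and $g_2$. It is therefore stable under the $R$-linear operator
\[ \theta=(g_1-1)(g_2-1)+(g_2-1)(g_1-1) \]
on $M\otimes R$. On both $V\otimes R$ and $V^*\otimes R$ this operator has matrix $t^2(E_{11}+E_{22})$, so $\theta f_k=t^2f_k$ by (ii). As $tf_k$ and $t^2f_k$ lie in $\Lambda$, we deduce that $If_k\subseteq\Lambda$.

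For each $x\in I$ and each $k$ we may now choose an element $\gamma_k(x)\in\Gamma$ of the form $(z,xf_k,1)$. By \eqref{eq:comm}, (iii) and (iv),
\[ [\gamma_0(x),\gamma_1(y)]=\zeta(xy),\qquad[\gamma_0(x),\gamma_2(y)]=\zeta\big(P(xy)\big)\qquad(x,y\in I). \]
In the notation of Lemma~\ref{lem:series}, equation \eqref{eq:series} becomes
\[ [\gamma_0(x_i),\gamma_2(y_j)]\prod_{k=0}^{s_a-2}\Big[\gamma_0\big(-c_kx_i^{p^k}\big),\gamma_1\big(y_j^{p^k}\big)\Big]=\zeta(\delta_{ij}z_a). \]
Hence $\Gamma$ contains an $(r_a,s_a)$-array with value $\zeta(z_a)$ for every $a\geq 1$.

Finally, let $\rho:\Gamma\to\GL_n(A)$ be a homomorphism with $A$ commutative. The entries of the images of the eight generators and of their inverses generate a noetherian subring $A_0$ of $A$, and $\rho(\Gamma)\leq\GL_n(A_0)$. By Proposition~\ref{prop:rank}, the kernel of $\rho$ contains $\zeta(z_a)$ for all large $a$. The $z_a$ are nonzero and tend to $0$, so this kernel is infinite.
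\end{proof}

It remains to exhibit data satisfying the hypotheses of Proposition~\ref{prop:tool}.

\subsection{Characteristic $p\neq 2$}

Take $l=2$, so that (i) holds. Let $\omega$ be the invariant alternating form on $V$ with $\omega(e_1,e_2)=1$, and let $M=V\oplus V$. For $x=(v_1,v_2)$ and $x'=(v_1',v_2')$ define
\[ \beta_1(x,x')=\tfrac12\,\omega(v_1,v_1'),\qquad\beta_2(x,x')=\omega(v_1,v_2'). \]
Put $f_0=(e_1,0)$, $f_1=(e_2,0)$ and $f_2=(0,e_2)$. Then $\beta_1(f_0,f_1)=\frac12=-\beta_1(f_1,f_0)$ and $\beta_2(f_0,f_2)=1$. The form $\beta_1$ vanishes when either argument is $f_2$, and $\beta_2$ vanishes when its second argument is $f_0$ or $f_1$. So (ii)--(iv) hold, and we obtain a group of dimension $4+4=8$.

\subsection{Characteristic $p=2$}

Here $\mathfrak{sl}_2$ is not perfect, and we take $l=3$. Condition (i) follows from the identities $E_{ij}=[E_{ik},E_{kj}]$ and $E_{ii}-E_{jj}=[E_{ij},E_{ji}]$ for distinct $i,j,k$. Let $M=V\oplus V^*\oplus V^*$. For $x=(v,\phi_1,\phi_2)$ and $x'=(v',\phi_1',\phi_2')$ define
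\[ \beta_1(x,x')=\phi_1'(v),\qquad\beta_2(x,x')=\phi_2'(v). \]
Put $f_0=(e_1,0,0)$, $f_1=(0,e_1^*,0)$ and $f_2=(0,0,e_1^*)$. The only nonzero values of the two forms on pairs of these vectors are $\beta_1(f_0,f_1)=\beta_2(f_0,f_2)=1$. So (ii)--(iv) hold, and we obtain a group of dimension $9+9=18$. This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The use of infinitely many twists is essential. If $P$ is replaced by a partial sum $P_0+\dots+P_a$, then the group law is polynomial and defines an affine algebraic group over the field of fractions of $R$. The corresponding $R$-perfect group is therefore linear. Its group law agrees with that of $G$ modulo $\m^N$ once $a$ is large. So every finite continuous quotient of $G$ is also a quotient of a linear $R$-perfect group of the same dimension.
\end{rem}

\begin{rem}
We do not claim that $8$ and $18$ are the least possible dimensions in Theorem~\ref{thm:main}. Nor do we know whether a non-linear example can be defined by a formal group law with coefficients in $\F_p$ rather than $\F_p[[t]]$.
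\end{rem}

\end{document}
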